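\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
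\newcommand{\TV}{\mathrm{TV}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Optimal Berry--Esseen bounds for the random conductance model with degenerate conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the variable speed random walk among stationary random conductances on $\Z^d$, $d\ge2$, which need not be bounded from above or away from zero. Under a spectral gap inequality and a negative moment of order $2(d-1)$ we prove a Berry--Esseen estimate with the optimal speed $t^{-1/2}$. It holds in the annealed sense for all $d\ge2$, and almost surely for $d\ge3$. For $d=2$ the mean quenched error is $O(\sqrt{\log t/t})$, and the logarithm is necessary. For i.i.d.\ conductances with all positive moments, a negative moment of any order above $1/(4d)$ suffices, and this threshold is sharp. The results follow from estimates in total variation whose exponents are determined by the depth of the trap at the origin.
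\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homogenization of divergence-form operators with ergodic coefficients goes back to Kozlov \cite{Ko} and to Papanicolaou and Varadhan \cite{PV}. For uniformly elliptic coefficients, optimal error bounds are known under a spectral gap inequality \cite{GO,GNO15} and under a finite range of dependence \cite{AKM}. For degenerate coefficients, the growth of the correctors has been estimated under sufficiently strong moment conditions \cite{GM,AN,BK}, most recently and with sharp scaling by Gloria and Qi \cite{GQ}. Percolation clusters are treated in \cite{Da}.

The probabilistic counterpart of homogenization is the invariance principle for the random conductance model, see \cite{ABDH,ADS,BS}. The speed of convergence in the central limit theorem was first estimated by Mourrat \cite{Mo}. For uniformly elliptic i.i.d.\ conductances he obtained an annealed rate $t^{-1/5}$ for $d\ge3$, up to logarithms. Andres and Neukamm \cite{AN} allowed degenerate and correlated conductances with a spectral gap. They proved the rates $t^{-1/5+\e}$ for $d\ge4$ and $t^{-1/10+\e}$ for $d=3$, together with a time-integrated quenched version, under moment conditions of unspecified order depending on $\e$. The exponent $1/2$ appears in the pointwise heat kernel estimates of Armstrong, Kuusi and Mourrat \cite[Theorem~9.11]{AKM} for uniformly elliptic coefficients on $\mathbb R^d$ with finite range. Dario and Gu \cite{DG} reached the exponent $1/2-\e$ for i.i.d.\ conductances with values in $\{0\}\cup[\lambda,1]$. Neither of these two settings contains traps, that is, small sets that the walk enters and then leaves only after a long time.

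In this paper we obtain the optimal rate in the setting of \cite{AN}, in every dimension $d\ge2$ and under one explicit moment condition. We also determine how the rate deteriorates in the presence of deep traps.

\subsection{The model}
Let $d\ge2$ and let $E_d$ be the set of nearest-neighbour edges of $\Z^d$. Let $\PP$ be a probability measure on $\Omega=(0,\infty)^{E_d}$ that is invariant under the shifts $\tau_x$. Given $\om\in\Omega$, the walk $X$ jumps across the edge $e$ at rate $\om(e)$, so its generator is $-A$ with $A=\nabla^*\om\nabla$. We write $P_0^\om$ and $E_0^\om$ for its law and expectation when started at $0$. We set $p_t(y)=P_0^\om[X_t=y]$ and $\PP_0=\E P_0^\om$.

\begin{assumption}\label{A:mix}
One of the following holds.
\begin{itemize}
\item[(SG)] There is $\rho>0$ such that $\var(F)\le\rho^{-1}\sum_e\E[(\partial F/\partial\om(e))^2]$ for all smooth local functions $F$ that are bounded together with their derivatives.
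\item[(IID)] The conductances are i.i.d., and $\E[\om(e)^n]<\infty$ for all $n\in\mathbb N$.
\end{itemize}
\end{assumption}

Condition (SG) follows from the spectral gap assumption of \cite{AN}. It implies that all positive moments of $\om(e)$ are finite.

\subsection{Main results}
Let $\Sigma^2=2\bar a$, where $\bar a$ is the homogenized matrix of Proposition~\ref{P:corr} below. Let $\sigma_\xi^2=\xi\cdot\Sigma^2\xi$ and let $\Phi$ be the standard normal distribution function. Put
\[
\Delta_t(\om)=\sup_{\xi\ne0}\,\sup_{x\in\mathbb R}\big|P_0^\om[\xi\cdot X_t\le\sigma_\xi x\sqrt t\,]-\Phi(x)\big|,
\]
and define $\bar\Delta_t$ in the same way with $\PP_0$ in place of $P_0^\om$.

\begin{theorem}[Berry--Esseen theorem]\label{T:BE}
Let $d\ge2$. Suppose that either
\begin{enumerate}[(a)]
\item {\rm(SG)} holds and $\E[\om(e)^{-2(d-1)}]<\infty$ for all $e$, or
\item {\rm(IID)} holds and $\E[\om(e)^{-\gamma}]<\infty$ for some $\gamma>\frac1{4d}$.
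\end{enumerate}
Then the following hold for all $t\ge2$.
\begin{enumerate}[(i)]
\item $\bar\Delta_t\le Ct^{-1/2}$.
\item If $d\ge3$, then $\Delta_t\le\cX t^{-1/2}$ almost surely, with $\cX\in L^1(\PP)$ independent of $t$.
\item If $d=2$, then $\E[\Delta_t]\le Ct^{-1/2}(\log t)^{1/2}$. Moreover, for each $\e>0$ there is $\cX_\e\in L^1(\PP)$ such that $\Delta_t\le\cX_\e t^{-1/2}(\log t)^{1/2+\e}$ almost surely.
\end{enumerate}
\end{theorem}

We deduce this from a stronger statement, in which the negative moments are replaced by two geometric quantities. Call a site \emph{$\lambda$-weak} if some edge at it has conductance less than $\lambda$. A \emph{$*$-path} is a path whose steps have length one in the maximum norm.

\begin{assumption}\label{A:perc}
For some $\lambda>0$, the probability that a $*$-path of $\lambda$-weak sites joins $0$ to distance $r$ is $O(r^{-n})$ for every $n$.
\end{assumption}

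The \emph{trap depth} and the \emph{trap exponent} are
\[
\cT(x)=\inf_\pi\,\sup_{e\in\pi}\om(e)^{-1},\qquad \kappa=\sup\{k\ge0:\E[\cT(0)^k]<\infty\},
\]
where $\pi$ runs over the infinite self-avoiding nearest-neighbour paths starting at $x$. Let $\mathsf g_t$ be the centred Gaussian density with covariance $t\Sigma^2$, and put
\[
\TV_t=\sum_{y\in\Z^d}|p_t(y)-\mathsf g_t(y)|,\qquad \overline\TV_t=\sum_{y\in\Z^d}|\E p_t(y)-\mathsf g_t(y)|.
\]
Finally, let $\Lambda(t)=(\log t)^{1/2}$ if $d=2$, and $\Lambda(t)=1$ if $d\ge3$.

\begin{theorem}[Total variation]\label{T:TV}
Suppose that Assumptions~\ref{A:mix} and~\ref{A:perc} hold and that $\kappa>0$. Let $t\ge2$.
\begin{enumerate}[(i)]
\item For every $\beta<\min\{1,\kappa\}$ we have $\overline\TV_t\le Ct^{-\beta}$.
\item For every $p\ge1$ and $k<\kappa$ we have $\E[\TV_t^p]^{1/p}\le C\big(\Lambda(t)t^{-1/2}+t^{-k/p}\big)$.
\item Let $1\le p<2\kappa$. If $d\ge3$, then $\sup_{t\ge2}\sqrt t\,\TV_t\in L^p(\PP)$. If $d=2$, then $\sup_{t\ge2}\sqrt t\,(\log t)^{-1/2-\e}\,\TV_t\in L^p(\PP)$ for every $\e>0$.
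\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{T:opt}
Suppose that Assumptions~\ref{A:mix} and~\ref{A:perc} hold.
\begin{enumerate}[(i)]
\item There is $c>0$ such that $\Delta_t\ge ct^{-1/2}$ and $\bar\Delta_t\ge ct^{-1/2}$ for all $t\ge2$.
\item If $\bar\Delta_t=O(t^{-a})$, then $a\le\min\{\frac12,\kappa\}$. If $\sup_{t\ge2}\sqrt t\,\Delta_t\in L^p(\PP)$, then $p\le2\kappa$.
\item If $d=2$, $\kappa>\frac12$, and {\rm(IID)} holds with a non-constant conductance, then for large $t$ we have $\E[\Delta_t]\ge ct^{-1/2}(\log t)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{P:ex}
Let $\gamma_*=\sup\{\gamma\ge0:\E[\om(e)^{-\gamma}]<\infty\text{ for all }e\}$.
\begin{enumerate}[(a)]
\item Under hypothesis {\rm(a)} of Theorem~\ref{T:BE}, Assumption~\ref{A:perc} holds and $\kappa\ge\gamma_*\ge2$.
\item Under {\rm(IID)}, Assumption~\ref{A:perc} holds and $\kappa=2d\gamma_*$.
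\end{enumerate}
\end{prop}

Thus, under (IID), the supremum of the admissible annealed Berry--Esseen exponents is exactly $\min\{\frac12,2d\gamma_*\}$. For comparison, the pointwise local limit theorem of \cite{BKM} requires a tail exponent above $1/4$. Since $\overline\TV_t=o(t^{-1/2})$ when $\kappa>\frac12$, the leading annealed error is then due to the lattice alone. In the uniformly elliptic case it is known that averaging improves the accuracy of homogenization, see \cite{DLP} and the references there.

\begin{remark}
Some questions remain open. For $\kappa=\frac12$ we only obtain the rate $t^{-1/2+\e}$. We do not claim that the exponent $2(d-1)$ in (a) is optimal. We do not remove the positive moments from (IID), nor the $\e$ from the almost sure planar bound.
\end{remark}

The analytic input is the following proposition. For i.i.d.\ conductances with high positive and negative moments, corrector bounds with this scaling are proved in \cite{GQ}. We need them without any negative moment.

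\begin{prop}[Correctors]\label{P:corr}
Suppose that Assumptions~\ref{A:mix} and~\ref{A:perc} hold. There are random fields $\phi_1,\dots,\phi_d$ with stationary centred gradients such that $q_i=\om(e_i+\nabla\phi_i)$ satisfies $\nabla^*q_i=0$. The matrix $\bar a_{ij}=\E[q_{ij}]$ is symmetric and positive definite. Moreover, for all $n\ge1$ and $\e>0$:
\begin{enumerate}[(a)]
\item $\|\phi_i(x)-\phi_i(0)\|_n\lesssim(1+|x|)^\e$.
\item For each $t\ge2$ there are stationary fields $\phi_i^t,\zeta_i^t,\sigma_{ij}^t,\varrho_{ij}^t$ such that
\begin{gather*}
\nabla\phi_i=\nabla\phi_i^t+\zeta_i^t,\qquad q_{ij}-\bar a_{ij}=\nabla^*\sigma_{ij}^t+\varrho_{ij}^t,\\
\|\phi^t\|_n+\|\sigma^t\|_n+\sqrt t\,\big(\|\zeta^t\|_n+\|\varrho^t\|_n\big)\lesssim\Lambda(t).
\end{gather*}
If $d\ge3$, then $\phi^t$ and $\sigma^t$ do not depend on $t$, and $\zeta^t=\varrho^t=0$.
\end{enumerate}
\end{prop}

We now describe the strategy. Unlike \cite{Mo,AN}, we use no Berry--Esseen theorem for martingales. Let $P_t=e^{-tA}$, let $\bar P_t$ be the homogenized semigroup, and put $D_t=P_t-\bar P_t$. Then
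\begin{equation}\label{eq:double}
D_{2s}=\bar P_sD_s+D_s\bar P_s+D_s^2 .
\end{equation}
The two linear terms involve only smooth test functions, so a two-scale expansion applies to them. The quadratic term improves any polynomial rate. Traps obstruct Gaussian heat kernel bounds, and we control $\nabla p_t$ through the entropy instead.

Several ingredients are borrowed. The use of entropy goes back to Nash, and appears for random environments in \cite{BDKY}. Recursions with a quadratic error are used in \cite{BZ}, and a bootstrap of the rate in \cite{DG}. For the correctors we use the sensitivity calculus of \cite{GO}, the combination of hole filling and buckling of \cite{GNO20,GQ}, and the homogenization commutator of \cite{DGO}. The decomposition into strong edges and finite holes is classical, see e.g.\ \cite{ABDH}.

\subsection{Notation}
We write $|x|$ for the maximum norm, $B(x,r)$ for the closed balls in $\Z^d$, and $B(r)=B(0,r)$. The norm of $L^n(\PP)$ is $\|\cdot\|_n$, and $\la\cdot,\cdot\ra$ is the $\ell^2$ pairing. A random variable $U$ is identified with the stationary field $U(x)=U(\tau_x\om)$. We put $\mu(x)=\sum_{e\ni x}\om(e)$ and $m_t(x)=1+|x|/\sqrt{1+t}$. The constants $c$, $C$ and those implicit in $\lesssim$ may depend on $\PP$ and on the exponents involved.

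Functions on edges are identified with vector fields by $g_j(x)=g(\{x,x+e_j\})$. We set $\nabla_ju=u(\cdot+e_j)-u$, $\nabla_j^*u=u(\cdot-e_j)-u$ and $\nabla^*g=\nabla_j^*g_j$, with summation over repeated indices. The product rules are
\begin{equation}\label{eq:prod}
\nabla(uh)=h\nabla u+u^+\nabla h,\qquad\nabla^*(hg)=h\nabla^*g+g_j^-\nabla_j^*h,
\end{equation}
where $(u^+\nabla h)_j=u(\cdot+e_j)\nabla_jh$ and $g_j^-=g_j(\cdot-e_j)$.

\subsection{Structure of the paper}
Section~\ref{S:holes} describes the geometry of the weak sites. Proposition~\ref{P:corr} is proved in Section~\ref{S:corr}, and Theorem~\ref{T:TV} in Section~\ref{S:TV}. Section~\ref{S:BE} contains the proofs of Theorems~\ref{T:BE} and~\ref{T:opt}, and Section~\ref{S:ex} that of Proposition~\ref{P:ex}. Assumptions~\ref{A:mix} and~\ref{A:perc} are in force in Sections~\ref{S:holes}--\ref{S:BE}.

\section{Holes and traps}\label{S:holes}

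\subsection{Concentration}
Under (SG), let $\partial_e=\partial/\partial\om(e)$ and $F^e=F$. Under (IID), let $F^e$ be the value of $F$ after $\om(e)$ is replaced by the corresponding coordinate of an independent copy of $\om$, and let $\partial_eF=F^e-F$. In both cases $F^e$ has the law of $F$, and for $n\ge2$
\begin{equation}\label{eq:conc}
\|F-\E F\|_n\le C_n\Big\|\Big(\sum_e|\partial_eF|^2\Big)^{1/2}\Big\|_n .
\end{equation}
Under (SG) this follows by applying the inequality to powers of $F$, see \cite[Lemma~11]{GNO15}. Under (IID) it is the moment form of the Efron--Stein inequality \cite[Theorem~2]{BBLM}.

We apply \eqref{eq:conc} to functions built from two kinds of ingredients. The first are polynomials and Lipschitz local functions, and of the latter we only use the Lipschitz constants. The second are solutions of uniformly elliptic massive equations, which are smooth in $\om$ with exponentially decaying derivatives. Under (SG) such applications are justified by truncation, by mollification, and by freezing the distant conductances. In particular, $F=\om(e)$ has all moments.

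\subsection{Holes}
Fix $\lambda\in(0,1]$ such that Assumption~\ref{A:perc} holds with $2\lambda$. From now on \emph{weak} means $\lambda$-weak, and an edge is \emph{strong} if $\om(e)\ge\lambda$. Let $\cR(x)$ be the supremum of $2+\diam\mathcal C$ over all $*$-connected clusters $\mathcal C$ of weak sites with $\operatorname{dist}(x,\mathcal C)\le2+\diam\mathcal C$. If there is no such cluster, let $\cR(x)=2$.

\begin{lemma}\label{L:R}
All moments of $\cR$ are finite. For each $k\ge1$ there is $C_k$ such that, for every $n$,
\[
\PP\Big[\sum_{x\in B(R)}\big(\cR(x)^k+\mu(x)^k\big)>C_kR^d\Big]=O(R^{-n}).
\]
\end{lemma}

\begin{proof}
The claim for $\mu$ follows directly from \eqref{eq:conc}. For dyadic $r\ge1$, consider the minimum of $\max_{y\in\pi}\min_{e\ni y}\om(e)$ over all $*$-paths $\pi\subset B(x,16r)$ of diameter at least $r$. Let $\chi_r(x)$ equal $1$ if this minimum is at most $\lambda$, equal $0$ if it is at least $2\lambda$, and be affine in between. Then
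\[
\cR^k\le4^k+\sum_r(8r)^k\chi_r ,
\]
and Assumption~\ref{A:perc} gives $\|\chi_r\|_n=O(r^{-j})$ for all $n$ and $j$. Hence $\cR$ has all moments.

The function $\chi_r(x)$ is Lipschitz and depends on $O(r^d)$ edges near $x$. By \eqref{eq:conc}, the average of $\chi_r-\E\chi_r$ over $B(R)$ has $L^n$-norm $O(r^{2d}R^{-d/2})$. This norm is also $O(r^{-j})$. Taking the geometric mean and summing over $r$, we see that the average of the majorant differs from its mean by $O(R^{-d/4})$ in every $L^n$. Markov's inequality concludes the proof.
\end{proof}

The \emph{filling} of a weak cluster $\mathcal C$ is the complement of the infinite nearest-neighbour component of $\Z^d\setminus\mathcal C$. Two fillings are either nested, or disjoint and non-adjacent. Since $\cR<\infty$, each filling lies in a maximal one. We call the maximal fillings \emph{holes}. Every edge that is not contained in a hole is strong.

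We use the following theorem of Kesten \cite{Ke}, see also \cite{Ti}: if $\mathcal C$ is finite and $*$-connected, then the sites outside its filling that are $*$-adjacent to $\mathcal C$ form a nearest-neighbour connected set. For a hole $H$, this set contains the outer boundary $\partial H$ and contains no weak site. Let $\Gamma_H$ be the set of edges between its sites. Then $\Gamma_H$ is a connected set of strong edges covering $\partial H$. For every $x$ within distance one of $H$, both $H$ and $\Gamma_H$ lie in $B(x,\cR(x))$.

Following a ray and bypassing each hole along $\Gamma_H$, we see that $\cT\le1/\lambda$ outside the holes. Put $\cT^*(x)=\max_{B(x,\cR(x))}\cT$. A union bound over $B(u^\e)$ gives
\begin{equation}\label{eq:Tstar}
\PP[\cT^*>u]\lesssim u^{-k}\qquad\text{for every }k<\kappa .
\end{equation}

\begin{lemma}\label{L:hole}
Let $b:E_d\to(0,\infty)$, let $H$ be a hole, and let $G_H$ be the Green function of $\nabla^*b\nabla$ in $H$ with zero boundary values.
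\begin{enumerate}[(i)]
\item If $y$ is joined to $\partial H$ by a path on which $b\ge a$, then $0\le G_H(\cdot,y)\le|H|/a$.
\item If $\nabla^*b\nabla u=f+\nabla^*(bg)$ in $H$, then
\[
\operatorname*{osc}_{H\cup\partial H}u\le\sum_{e\in\Gamma_H}|\nabla u(e)|+2\sum_{y\in H}G_H(y,y)|f(y)|+2\sum_{e\cap H\ne\emptyset}|g(e)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G_H(\cdot,y)\le G_H(y,y)$, and $G_H(y,y)$ is the effective resistance between $y$ and $\partial H$. This gives (i). For (ii), the function $u$ is the harmonic extension of its boundary values plus $x\mapsto\la G_H(x,\cdot),f\ra+\la b\nabla G_H(x,\cdot),g\ra$. Apply the maximum principle to the first part. For the second, note that $b\nabla G_H(x,\cdot)$ is a unit current flow and is therefore bounded by $1$.
\end{proof}

\subsection{Moving out of the traps}
Inside a trap the corrector is very sensitive to the conductances, so we shall evaluate it at nearby well-connected sites. Let $\theta(x)$ equal $1$ if $1/\cT(x)\ge\lambda$, equal $0$ if $1/\cT(x)\le\lambda/2$, and be affine in $1/\cT(x)$ in between. Define
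\[
Ku(x)=u(x)+\sum_{j\ge0}\Big(\prod_{l=0}^j\big(1-\theta(x+le_1)\big)\Big)\nabla_1u(x+je_1).
\]
Outside the holes $Ku=u$. For $x$ in a hole $H$, the number $Ku(x)$ is a convex combination of values of $u$ at sites of $H\cup\partial H$ with $\cT<2/\lambda$. Any two such sites are joined, through $H$ and $\Gamma_H$, by edges with $\om\ge\lambda/2$. Hence
\begin{equation}\label{eq:K}
|Ku-u|(x)\le\sum_{e\subset B(x,\cR(x))}|\nabla u(e)|,\qquad
|\nabla Ku|(x)\le\sum_{\substack{e\subset B(x,\cR(x))\\ \om(e)\ge\lambda/2}}|\nabla u(e)| .
\end{equation}

The local version $K_L$ is obtained by restricting the sum to $j<L$, and by using paths from $x$ to the complement of $B(x,L)$ in the definition of $\theta(x)$. It is a Markov kernel of range $L$. The row $K_L(x,\cdot)$ is a Lipschitz function, with constant $O(L)$, of the conductances in $B(x,2L+1)$. It equals $K(x,\cdot)$ if $\cR\le L$ on $B(x,L)$.

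\section{Moment bounds for the corrector: Proof of Proposition~\ref{P:corr}}\label{S:corr}

\subsection{A regularized corrector}
For dyadic $T\ge2$ let $b=b_T=T^{-1/2}+\om/(1+T^{-1/2}\om)$. Then $0<db/d\om\le1$ and
\[
\max\{T^{-1/2},\tfrac12\min\{\om,1\}\}\le b\le\min\{2T^{1/2},1+\om\},\qquad|b-\om|\le T^{-1/2}(1+\om^2).
\]
Fix $i$ and let $\phi=\phi_{i,T}$ be the bounded, and hence stationary, solution of
\begin{equation}\label{eq:massive}
T^{-1}\phi+\nabla^*q=0,\qquad q=b\Psi,\qquad\Psi=e_i+\nabla\phi .
\end{equation}
By the maximum principle, $|\phi|\lesssim T^{3/2}$. Counting the jumps before killing shows that the Green function of $T^{-1}+\nabla^*b\nabla$ is at most $T\exp(-c|x-y|T^{-3/2})$.

Adapting a notation from \cite{EKY}, for deterministic $Y>0$ we write $U\prec Y$ if $\|U\|_n\le C_{n,\e}T^\e Y$ for all $n$ and $\e>0$, uniformly in any other parameters. This relation is stable under maxima of polynomially many terms. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(T^{-n})$ for all $n$.

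We write $L=\lceil T^\e\rceil$ with $\e>0$ arbitrarily small. All variables below obey polynomial a priori bounds. So $U\prec Y$ follows once $|U|\le L^CY$ w.h.p., with $C$ independent of $\e$. Note that w.h.p.\ we have $\cR\le L/10$ and $\om\le L$ on $B(2T^2)$.

\begin{lemma}[Sensitivity]\label{L:sens}
Suppose that $|\nabla\phi|\prec W$, where $W\ge1$. Let $g,h$ be deterministic vector fields supported in $B(T)$, and let $F=\la g,q\ra+\la h,\nabla K\phi\ra$. Then $|F-\E F|\prec W(\|g\|_{\ell^2}+\|h\|_{\ell^2})$.
\end{lemma}

\begin{proof}
We may assume $\|g\|_{\ell^2}+\|h\|_{\ell^2}=1$. We may also replace $K$ by $K_L$, since w.h.p.\ this does not change $F$. Put $f=\nabla^*h$ and let $v\in\ell^2$ solve
\begin{equation}\label{eq:v}
(T^{-1}+\nabla^*b\nabla)v=\nabla^*(bg)+K_L^*f .
\end{equation}
Under either form of Assumption~\ref{A:mix} we have $(T^{-1}+\nabla^*b\nabla)\partial_e\phi=-\partial_eb(e)\Psi^e(e)\nabla^*\mathbf 1_e$. Testing with $v$ gives
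\begin{equation}\label{eq:dF}
\partial_eF=\partial_eb(e)\,\Psi^e(e)\,(g-\nabla v)(e)+\la f,(\partial_eK_L)\phi^e\ra .
\end{equation}
The rows of $\partial_eK_L$ sum to zero, and they vanish unless they are indexed by a site within distance $2L+1$ of $e$. So the last term, as a function of $e$, has $\ell^2$-norm $\prec L^CW\|f\|_{\ell^2}$. Also $|\partial_eb(e)\Psi^e(e)|\prec W$, and $v$ is deterministically negligible outside $B(T^2)$. By \eqref{eq:conc}, it remains to show that $\|\nabla v\|_{\ell^2(B(T^2))}\le L^C$ w.h.p.

Put $\mathsf E^2=T^{-1}\|v\|_{\ell^2}^2+\|\sqrt b\nabla v\|_{\ell^2}^2$. Testing \eqref{eq:v} with $v$ gives, w.h.p.,
\[
\mathsf E^2=\la bg+h,\nabla v\ra+\la f,K_Lv-v\ra\le L^C\|\nabla v\|_{\ell^2(B(T^2))}.
\]
On strong edges, $\nabla v$ is controlled by $\mathsf E$. In the holes we use Lemma~\ref{L:hole}. For the source $T^{-1}v$ we use $G_H(y,y)\le|H|T^{1/2}$. The source $K_L^*f$ is w.h.p.\ supported where $\cT<2/\lambda$, and there $G_H(y,y)\lesssim|H|$. Hence $\|\nabla v\|_{\ell^2(B(T^2))}\le L^C(\mathsf E+1)$ w.h.p. The two inequalities together give the claim.
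\end{proof}

\begin{lemma}\label{L:phi}
We have $|\phi|\prec1$.
\end{lemma}

\begin{proof}
\step1 \emph{Preliminary bounds.} Multiply \eqref{eq:massive} by $\phi^{2n-1}$ and take expectations. We have $\nabla_j\phi^{2n-1}=\varpi_j\nabla_j\phi$ with $0\le\varpi_j\lesssim\phi^{2n-2}+\phi(\cdot+e_j)^{2n-2}$. Young's and H\"older's inequalities therefore give $T^{-1}\E\phi^{2n}\lesssim\|b\|_n\|\phi\|_{2n}^{2n-2}$. Thus $|\phi|\prec T^{1/2}$.

The function $u(x)=x_i+\phi(x)$ solves $\nabla^*b\nabla u=-\phi/T$. By Lemma~\ref{L:hole}, for every edge $e$ in a hole $H$,
\begin{equation}\label{eq:weak}
|\Psi(e)|\le\sum_{e'\in\Gamma_H}|\Psi(e')|+2|H|^2T^{-1/2}\max_H|\phi| .
\end{equation}
The last term is $\prec1$. Let $\cE(r)=\sum_{e\subset B(r)}b\Psi^2$ and $U_r=\{r\le|x|\le2r\}$. Testing with $\eta^2(u-c)$, where $\eta$ is a cut-off function and $c\in\mathbb R$, gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
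\cE(r)\lesssim r^{-2}\sum_{U_r}(1+\mu)|u-c|^2+T^{-1}\sum_{B(2r)}|\phi|\,|u-c| .
\end{equation}
The last term is $\prec r^d$ whenever $r\lesssim T^{1/2}$ and $|c|\prec T^{1/2}$.

In the next two steps we assume $|\nabla\phi|\prec W=T^\alpha$ with $0<\alpha\le\frac12$, and we put $R=\lceil W^{2/d}\rceil\lesssim T^{1/2}$.

\step2 \emph{We claim that $\cE(R)\prec R^d$.} Suppose that $\cE(R)\prec Y$ for some $Y\ge R^d$. By covering and stationarity, $\cE(5R)\prec Y$. Then \eqref{eq:weak} gives $\sum_{B(4R)}|\nabla\phi|^2\prec Y$.

Let $r=RT^{-\delta}$ with $\delta>0$ small, and let $\bar\phi(x)$ be the average of $K\phi$ over $B(x,r)$. Poincar\'e's inequality and \eqref{eq:K} give $\sum_{B(2R)}|\phi-\bar\phi|^2\prec r^2Y$. Since $\nabla K\phi$ is centred, Lemma~\ref{L:sens} gives $|\nabla\bar\phi|\prec Wr^{-d/2}\le T^{d\delta/2}$. So \eqref{eq:cacc} with $c=\bar\phi(0)$ yields
\[
\cE(R)\prec T^{-2\delta}Y+T^{d\delta}R^d .
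\]
Starting from a polynomial bound, finitely many iterations give $\cE(R)\prec T^{d\delta}R^d$. As $\delta$ is arbitrary, the claim follows.

\step3 \emph{Hole filling.} Let $s=2d/(d+1)<2$, and let $c$ be the mean of $u$ on $U_r$. W.h.p., for all integers $r\in[L,R]$,
\[
r^{-2}\sum_{U_r}(1+\mu)|u-c|^2\le Cr^d\Big(r^{-d}\sum_{e\subset U_r}|\Psi(e)|^s\Big)^{2/s}\le C\big(\cE(3r)-\cE(r/2)\big)+L^Cr^d .
\]
The first inequality uses H\"older's inequality, Lemma~\ref{L:R} for $\mu^d$, and the Sobolev inequality from $\ell^s$ to $\ell^{2d/(d-1)}$ on $U_r$. For the second, \eqref{eq:weak} bounds the sum by $L^Cr^d$ plus a sum of $C\cR^C|\Psi|^s$ over the strong edges within distance $r/10$ of $U_r$. We then apply H\"older's inequality and Lemma~\ref{L:R} for a power of $\cR$.

The constants $C$ here do not depend on $\e$ or $\alpha$. Hence \eqref{eq:cacc} gives a fixed $\e_0\in(0,1]$ such that w.h.p.
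\[
\cE(r/2)\le6^{-\e_0}\cE(3r)+L^Cr^d\qquad(L\le r\le R).
\]
Iterating and using Step~2, we get $\cE(L)\le L^CR^{d-\e_0}$ w.h.p. By \eqref{eq:weak}, $|\nabla\phi|\prec W^{1-\e_0/d}$. We may start from $\alpha=\frac12$ by Step~1, and iterating this improvement gives $|\nabla\phi|\prec1$.

\step4 For $x\in B(T/2)$ there is a unit flow $h$ from $0$ to $x$ inside $B(T)$ with $\|h\|_{\ell^2}^2\lesssim\log T$. Lemma~\ref{L:sens} and \eqref{eq:K} thus give $|\phi(x)-\phi(0)|\prec1$. Summing \eqref{eq:massive} over $B(T/2)$ leaves only boundary terms of $q$, and $|q|\prec1$. So the average of $\phi$ over this box is $\prec1$ as well.
\end{proof}

\subsection{Removing the regularization}\label{S:limit}
Let $\chi=\phi_{2T}-\phi_T$. Subtract the two equations, multiply by $\chi$ and take expectations. By Lemma~\ref{L:phi},
\[
\E[\nabla\chi\cdot b_T\nabla\chi]\le\big|\E[\nabla\chi\cdot(b_{2T}-b_T)\Psi_{2T}]\big|+T^{-1}\E\big[(|\phi_T|+|\phi_{2T}|)^2\big]\lesssim T^{-1/3}.
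\]
Interpolating with $|\sqrt{b_T}\nabla\chi|\prec1$ gives $\|\sqrt{b_T}\nabla\chi\|_n\lesssim T^{-c_n}$ for some $c_n>0$. This controls $q_{2T}-q_T$, the gradient $\nabla\chi$ on edges with $\om\ge\lambda/2$, and, by \eqref{eq:K}, also $\nabla K\chi$. Thus $q_T$, $\nabla K\phi_T$ and the restriction of $\nabla\phi_T$ to strong edges converge almost surely and in every $L^n$.

By \eqref{eq:weak}, $\sup_T\|\nabla\phi_T\|_n<\infty$. In each hole, $\phi_T$ solves a finite Dirichlet problem whose coefficients and data converge, up to an additive constant. Hence $\nabla\phi_{i,T}$ converges on all edges, almost surely and in every $L^n$, to a stationary centred gradient $\nabla\phi_i$. With $\Psi_i=e_i+\nabla\phi_i$ and $q_i=\om\Psi_i$ we have $\nabla^*q_i=0$. After decreasing $c_n$,
\begin{equation}\label{eq:rate}
\|q_{i,T}-q_i\|_n+\|\nabla K\phi_{i,T}-\nabla K\phi_i\|_n\lesssim T^{-c_n}.
\end{equation}
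Since $\E[\nabla\phi_{j,T}\cdot q_i]=0$, we have $\bar a_{ij}=\E[\Psi_i\cdot\om\Psi_j]$. This matrix is symmetric, and it is positive definite because $\E\Psi_i=e_i$.

Define the centred stationary field $\Xi_i=q_i-\bar a(e_i+\nabla K\phi_i)$. For $g$ supported in $B(r)$, apply Lemma~\ref{L:sens} with $W=1$ and \eqref{eq:rate}, taking for $T$ a large power of $r$. Splitting a general $g$ over dyadic annuli, we obtain
\begin{equation}\label{eq:CLT}
\|\la g,\Xi_i\ra\|_n+\|\la g,\nabla K\phi_i\ra\|_n\lesssim\big\|(1+|\cdot|)^\e g\big\|_{\ell^2}\qquad(n\ge1,\ \e>0).
\end{equation}
Taking for $g$ a unit flow from $0$ to $x$ and using \eqref{eq:K} proves Proposition~\ref{P:corr}(a).

\subsection{The planar case}
For $d=2$ we have to remove the $\e$ from \eqref{eq:CLT}.

\begin{lemma}\label{L:plane}
Let $d=2$ and $g=\sum_r\alpha_rr^{-1}g^r$, where $r\ge2$ is dyadic, $g^r$ is supported in $B(r)$, and $|g^r|+r|\nabla g^r|\le1$. Then $\|\la g,\Xi_l\ra\|_n\lesssim(\sum_r\alpha_r^2)^{1/2}$ for $l=1,2$ and all $n\ge2$.
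\end{lemma}

\begin{proof}
\step1 Let $T=T_r=r^k$ and $F_r=\la g^r,q_{l,T}\ra-\la\bar ag^r,\nabla K_L\phi_{l,T}\ra$. If $k$ is large, \eqref{eq:rate} gives $\|F_r-\E F_r-\la g^r,\Xi_l\ra\|_n\lesssim1$. We claim that, for $\e$ small and $e=\{x,x+e_j\}$,
\begin{equation}\label{eq:comm}
\partial_eF_r=\partial_eb_T(e)\,\Psi_{l,T}^e(e)\,\Psi_{i,T}(e)\,g^r_i(x)+Z_r(e),\qquad\big\|\,\|Z_r\|_{\ell^2}\big\|_n\lesssim r^{1/2}.
\end{equation}
Given this, apply \eqref{eq:conc} to $F=\sum_r\alpha_rr^{-1}F_r$. The random factors in front of $g_i^r$ are bounded in $L^n$, uniformly in $r$. By Minkowski's inequality,
\[
\|\la g,\Xi_l\ra\|_n\lesssim\Big\|\sum_r|\alpha_r|r^{-1}\mathbf 1_{B(r)}\Big\|_{\ell^2}+\sum_r|\alpha_r|r^{-1/2}\lesssim\Big(\sum_r\alpha_r^2\Big)^{1/2}.
\]

\step2 We prove \eqref{eq:comm}, dropping the indices $r$ and $T$. Use \eqref{eq:v} and \eqref{eq:dF} with $f=-\nabla^*(\bar ag)$. Since $\|\nabla g\|_{\ell^2}\lesssim1$, the last term of \eqref{eq:dF} has $\ell^2$-norm $\prec L^C$. Put $z=v+\phi_ig_i$. Then
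\[
g-\nabla v=g_i\Psi_i+\phi_i^+\nabla g_i-\nabla z .
\]
So it suffices to show that $\|\nabla z\|_{\ell^2(B(T^2))}\le L^C$ w.h.p. We have
\[
(T^{-1}+\nabla^*b\nabla)z=\big[T^{-1}\phi_ig_i+\nabla^*(g_iq_i)\big]+\nabla^*(b\phi_i^+\nabla g_i)+K_L^*f .
\]
By \eqref{eq:prod} and \eqref{eq:massive}, the bracket equals $q_{ij}^-\nabla_j^*g_i$. In particular, it does not change if, in a given hole, we subtract from $g$ its value at a point of that hole. Put $\mathsf E^2=T^{-1}\|z\|_{\ell^2}^2+\|\sqrt b\nabla z\|_{\ell^2}^2$. As in the proof of Lemma~\ref{L:sens}, Lemma~\ref{L:hole} gives w.h.p.
\begin{equation}\label{eq:z}
\|\nabla z\|_{\ell^2(B(T^2))}\le L^C(\mathsf E+1).
\end{equation}
Testing the equation with $z$ gives
\[
\mathsf E^2=\la z,Y\ra+\la K_Lz-z,f\ra+\la\nabla z,b\phi_i^+\nabla g_i\ra,\qquad Y=(q_{ij}^--\bar a_{ij})\nabla_j^*g_i .
\]
By \eqref{eq:z}, the last two terms are at most $L^C(\mathsf E+1)$ w.h.p.

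The function $Y$ is supported in $Q=B(r+1)$. Let $\mathsf G$ be the pseudo-inverse of the graph Laplacian of $Q$, and let $z_Q$ be the mean of $z$ on $Q$. Then $\la z,Y\ra=\la\nabla z,\nabla\mathsf GY\ra_Q+z_Q\sum Y$. Here $\sum Y=T^{-1}\sum\phi_ig_i$ and $|z_Q|\le\sqrt T\,\mathsf E$, so the second term is at most $L^C\mathsf E$ w.h.p.\ if $k\ge4$. For each edge $e\subset Q$, Lemma~\ref{L:sens} and \eqref{eq:rate} give $|\nabla\mathsf GY(e)|\prec r^{-1}\|\nabla\mathsf G(e,\cdot)\|_{\ell^2}$. Moreover,
\[
\sum_{e\subset Q}\|\nabla\mathsf G(e,\cdot)\|_{\ell^2}^2=\operatorname{tr}\mathsf G\lesssim r^2\log r .
\]
Hence $\|\nabla\mathsf GY\|_{\ell^2}\prec1$. Altogether $\mathsf E^2\le L^C(\mathsf E+1)$ w.h.p., and \eqref{eq:z} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{P:corr}(b)}
Let $\bar A=\nabla^*\bar a\nabla$ and $\bar P_t=e^{-t\bar A}$, with kernel $\bar p_t$. The symbol of $\bar A$ is smooth and even, vanishes only at $0$, and equals $\vartheta\cdot\bar a\vartheta+O(|\vartheta|^4)$ there. So $\bar p_t$ is even and has sum one, although it need not be nonnegative. Fourier inversion gives, for all $j$ and $n$,
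\begin{equation}\label{eq:pbar}
|\nabla^j\bar p_t|\lesssim(1+t)^{-(d+j)/2}m_t^{-n},\qquad\|\bar p_t-\mathsf g_t\|_{\ell^1}\lesssim t^{-1}\quad(t\ge1).
\end{equation}

We drop the index $i$. Put $\Upsilon_t=\int_0^t\nabla\bar p_s\,ds$, $\psi^t=K\phi-\bar P_tK\phi$ and $\zeta^t=\nabla\bar P_tK\phi$. By \eqref{eq:CLT}, $\zeta^t\to0$ in every $L^n$ as $t\to\infty$. Since $\bar AK\phi=-\nabla^*\Xi$, we have
\begin{gather*}
\psi^t(x)=-\la\Upsilon_t(\cdot-x),\Xi\ra,\qquad\zeta^t=-\int_t^\infty\nabla\nabla^*\bar P_s\Xi\,ds,\\
\Xi_j=\nabla^*(\bar a\Upsilon_t*\Xi_j)+\bar p_t*\Xi_j,\qquad q-\bar ae_i=\Xi+\bar a\nabla\psi^t+\bar a\zeta^t .
\end{gather*}
Set $\phi^t=\psi^t+\phi-K\phi$ and $\varrho_j^t=\bar p_t*\Xi_j+(\bar a\zeta^t)_j$. Each component of $\bar a\nabla\psi^t$ is the divergence of a combination of shifts of $\psi^t$. Adding this combination to $\bar a\Upsilon_t*\Xi_j$ defines $\sigma_j^t$. The two identities in (b) then hold.

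By \eqref{eq:pbar}, for $j=0,1$ we have $|\nabla^j\Upsilon_t(x)|\lesssim(1+|x|)^{1-d-j}m_t(x)^{-1}$. The kernels that produce $\zeta^t$ and $\varrho^t$ from $\Xi$ have $j$-th differences of order $(\sqrt t+|x|)^{-d-j}$. If $d\ge3$, then \eqref{eq:CLT} shows that $\phi^t$ and $\sigma^t$ converge in every $L^n$, and that $\zeta^t,\varrho^t\to0$. In this case we use the limits. If $d=2$, we use a dyadic partition of unity and Lemma~\ref{L:plane}. For $\Upsilon_t$ we have $\alpha_r\lesssim(1+r/\sqrt t)^{-1}$, so $\sum\alpha_r^2\lesssim\log t$. For the other kernels we have $\alpha_r\lesssim r(r+\sqrt t)^{-2}$, so $\sum\alpha_r^2\lesssim1/t$. \qed

\section{Total variation estimates: Proof of Theorem~\ref{T:TV}}\label{S:TV}

Let $\nu_t=p_t-\bar p_t$ and $\delta_t=\|\nu_t\|_{\ell^1}\le C$. By \eqref{eq:pbar}, it suffices to prove the theorem with $\bar p_t$ in place of $\mathsf g_t$. Almost surely $\mu(x)=O((1+|x|)^{1/2})$. So the walk does not explode, and its number of jumps up to any time has all moments. This justifies the summations by parts below.

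\subsection{Maximal function and entropy}
Let $N=d+3$. For a stationary field $U\ge0$ put
\[
\cM U=\sup_{t\ge0}E_0^\om\big[m_t(X_t)^{2N}U(X_t)\big].
\]

\begin{lemma}\label{L:max}
For every $k$, the variable $\sup_tE_0^\om[m_t(X_t)^k]$ has all moments. If $1\le p<p'$, then $\|\cM U\|_p\lesssim\|U\|_{p'}$.
\end{lemma}

\begin{proof}
On stationary fields, $P_t$ is a symmetric Markov semigroup. Stein's maximal theorem \cite[Chapter~III]{St} therefore gives $\|\sup_tP_tU\|_p\lesssim\|U\|_p$ for $p>1$.

Let $\phi=(\phi_1,\dots,\phi_d)$. The process $M_t=X_t+\phi(X_t)-\phi(0)$ is a martingale. By Proposition~\ref{P:corr}(a) and a union bound,
\begin{equation}\label{eq:growth}
|\phi(x)-\phi(0)|\le\cX(1+|x|)^{1/2}\quad\text{for all }x,
\end{equation}
where $\cX$ has all moments. Thus $|X_t|\le2|M_t|+1+\cX^2$. Let $U_k=\sum_y\om(\{0,y\})|y+\phi(y)-\phi(0)|^k$, the sum being over the neighbours of $0$. This variable has all moments. For $k\ge2$, the Burkholder--Rosenthal inequality gives
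\[
E_0^\om|M_t|^k\lesssim t^{k/2}\sup_rP_r(U_2^{k/2})+t\sup_rP_rU_k .
\]
This proves the first claim. The second follows from H\"older's inequality under $E_0^\om$ and Stein's theorem for $U^a$, where $1<a<p'$.
\end{proof}

Define $\cH_t=-\sum p_t\log p_t$ and $\cI_t=\sum_e\om(e)|\nabla\sqrt{p_t}(e)|^2$. Then
\begin{equation}\label{eq:ent}
4\int_s^t\cI_r\,dr\le\cH_t-\cH_s,\qquad0\le\cH_t\le\tfrac d2\log(1+t)+C\cM1 .
\end{equation}
For the first inequality, differentiate $\sum[(p_t+\e)\log(p_t+\e)-\e\log\e]$, use that $(a-a')(\log a-\log a')\ge4(\sqrt a-\sqrt{a'})^2$, and let $\e\downarrow0$. The second is the nonnegativity of relative entropy with respect to the probability measure proportional to $m_t^{-d-1}$. By the Cauchy--Schwarz inequality, for $U:E_d\to[0,\infty)$ and $a>0$,
\begin{equation}\label{eq:CS}
\sum_{e:\,\om(e)\ge a}U(e)|\nabla p_t(e)|\le2a^{-1/2}\cI_t^{1/2}\Big(\sum_eU(e)^2\max_{x\in e}p_t(x)\Big)^{1/2}.
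\end{equation}
Finally, put $\cJ_s=s^{-1/2}\int_0^{2s}\cI_r^{1/2}dr$, so that $\cJ_s\le\cH_{2s}^{1/2}$.

\subsection{Smooth test functions}

\begin{lemma}\label{L:smooth}
For $s\ge2$ there is a stationary field $V_s$, independent of $s$ if $d\ge3$, such that $\|V_s\|_n\lesssim\Lambda(s)$ for all $n$ and the following holds. Put
\[
\cY_s=(1+\cJ_s)\,\cM(V_s^2)^{1/2},\qquad\cZ_s=\cM\big(V_s\min\{1,\cT^*/s\}\big),\qquad S_s=s^{-1/2}\cY_s+\cZ_s .
\]
Let $0\le t\le2s$. Suppose that $\partial_r\bar u=\bar A\bar u$ on $[0,t]$ and that $|\nabla^j\bar u|\le s^{-j/2}m_s^N$ for $0\le j\le4$. Then $|\la p_t,\bar u_t\ra-\bar u_0(0)|\lesssim S_s$.
\end{lemma}

\begin{proof}
Let $V'=(1+\mu)\big(|\phi^s|+|\sigma^s|+\sqrt s\,|\zeta^s|+\sqrt s\,|\varrho^s|\big)$. Below, $V$ denotes a field of the form $C\cR(x)^C\max_{B(x,C\cR(x))}(1+\mu)\cdot\max_{B(x,C\cR(x))}V'$, where $C$ may grow from line to line. By Lemma~\ref{L:R} and Proposition~\ref{P:corr}, such a field has the properties required of $V_s$. Note also that $m_s\lesssim m_r$ for $r\le2s$.

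\step1 \emph{Two-scale expansion.} Put $h_i=\nabla_i\bar u$ and $w=\bar u+\phi_i^sh_i$. By \eqref{eq:prod}, $\om\nabla w=h_iq_i+\om(\phi_i^{s,+}\nabla h_i-h_i\zeta_i^s)$. Since $\nabla^*q_i=0$,
\[
(\partial_r-A)w=\phi_i^s\partial_rh_i-(q_{ij}^--\bar a_{ij})\nabla_j^*h_i-\nabla^*\om\big(\phi_i^{s,+}\nabla h_i-h_i\zeta_i^s\big).
\]
Insert $q_{ij}-\bar a_{ij}=\nabla^*\sigma_{ij}^s+\varrho_{ij}^s$ and use \eqref{eq:prod} once more. This gives $(\partial_r-A)w=\nabla^*F+f$, where
\[
s^{1/2}|w-\bar u|+s|F|+s^2|\partial_rF|+s^{3/2}|f|\le Vm_s^N .
\]
Now $\frac d{dr}\la p_r,w_r\ra=\la p_r,\nabla^*F_r+f_r\ra$. The terms $w-\bar u$ and $f$ contribute at most $s^{-1/2}\cM(V^2)^{1/2}$. It remains to estimate $\int_0^t\la p_r,\nabla^*F_r\ra\,dr$.

\step2 \emph{The holes.} Let $F^H$ be the restriction of $F$ to the edges contained in the hole $H$, and let $\cT_H=\max_H\cT$. The holes with $\cT_H>s$ contribute at most $\cM(V\mathbf 1_{\{\cT^*>s\}})$, by the bound on $|F|$.

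If $\cT_H\le s$, let $\psi^H=G_H\nabla^*F^H$, where $G_H$ is formed with $\om$. The function $\nabla^*F^H-A\psi^H$ is the image of $\nabla^*F^H$ under the exit distribution from $H$. So it is supported on $\partial H$, has sum zero, and has $\ell^1$-norm at most $2\|F^H\|_{\ell^1}$. Since $\Gamma_H$ is connected,
\[
\nabla^*F^H=A\psi^H+\nabla^*\tilde F^H,\qquad\operatorname{supp}\tilde F^H\subset\Gamma_H,\qquad|\tilde F^H|\le2\|F^H\|_{\ell^1}.
\]
Let $\psi$ be the sum of these $\psi^H$. By Lemma~\ref{L:hole}(i), $|\psi|+s|\partial_r\psi|\le V\min\{1,\cT^*/s\}\,m_s^N$. Therefore
\[
\int_0^t\la p_r,A\psi_r\ra\,dr=\psi_0(0)-\la p_t,\psi_t\ra+\int_0^t\la p_r,\partial_r\psi_r\ra\,dr
\]
is bounded in absolute value by $\cM(V\min\{1,\cT^*/s\})$.

\step3 \emph{The strong edges.} What is left is $\int_0^t\la\nabla p_r,\tilde F_r\ra\,dr$, where $\tilde F$ is supported on strong edges and $|\tilde F|\le s^{-1}Vm_s^N$. By \eqref{eq:CS}, this is at most $s^{-1/2}\cJ_s\,\cM(V^2)^{1/2}$.
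\end{proof}

By \eqref{eq:Tstar}, \eqref{eq:ent} and Lemma~\ref{L:max}, for $p\ge1$, $k<\kappa$ and $\e>0$,
\begin{equation}\label{eq:SZ}
\|\cZ_s\|_p\lesssim s^{-1+\e}+s^{-k/p},\qquad\|S_s\|_p\lesssim s^{-1/2+\e}+s^{-k/p}.
\end{equation}
For a stationary field $U$ put $[U]_s=s^{-d/2}\sum_xm_s(x)^{-d-1}U(x)$, so that $\|[U]_s\|_p\lesssim\|U\|_p$. For $0\le t\le2s$ and $s/2\le r\le2s$ we have
\begin{equation}\label{eq:lin}
\|m_s^2\bar P_s\nu_s\|_{\ell^1}\lesssim S_s,\qquad\|m_s^2D_t\bar p_r\|_{\ell^1}\lesssim[S_s]_s .
\end{equation}
The first bound follows by duality, applying Lemma~\ref{L:smooth} to $\bar u_v=\bar P_{2s-v}f$ with $|f|\le m_s^2$. For the second, apply the lemma in the environment $\tau_x\om$ to $\bar u_v=\bar p_{r+t-v}(x+\cdot)$. Since $m_s(x+y)^{-N}\le m_s(x)^{-N}m_s(y)^N$, this gives $|D_t\bar p_r(x)|\lesssim s^{-d/2}m_s(x)^{-N}S_s(x)$.

We have $\nu_{r+t}=P_t\nu_r+D_t\bar p_r$, and $P_t$ is a contraction on $\ell^1$. So in the same range of $r$ and $t$,
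\begin{equation}\label{eq:mono}
\delta_{r+t}\le\delta_r+C[S_s]_s .
\end{equation}

\subsection{A first polynomial rate}

\begin{lemma}\label{L:crude}
For every $k<\kappa$ there is $\eta>0$ such that $\PP[\delta_s>s^{-\eta}]\lesssim s^{-k}$.
\end{lemma}

\begin{proof}
Let $s$ be large and $s_0=s^{1-4\eta}$. By \eqref{eq:ent} there is $r\in[s/2,s]$ with $\cI_r\le\cH_s/s$. For each hole $H$ choose $x_H\in\partial H$. Let $\tilde p$ equal $p_r(x_H)$ on $H$, and equal $p_r$ outside the holes.

Each nonzero difference of $\tilde p$ is a sum of differences of $p_r$ along a single strong edge or along a path in some $\Gamma_H$. If $\cT_H\le s_0$, then each $x\in H$ is joined to $x_H$, through $H$ and $\Gamma_H$, by edges with $\om\ge1/s_0$. If $\cT_H>s_0$, we bound $|p_r(x)-p_r(x_H)|$ by the sum of the two values. Thus \eqref{eq:CS} gives
\[
\|p_r-\tilde p\|_{\ell^1}+\sqrt{s_0}\,\|\nabla\tilde p\|_{\ell^1}\lesssim\big(s_0\cI_r\,\cM(\cR^C)\big)^{1/2}+\cM\big(\cR^C\mathbf 1_{\{\cT^*>s_0\}}\big).
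\]
By \eqref{eq:pbar}, the left-hand side controls $\|p_r-\bar P_{s_0}p_r\|_{\ell^1}$. Lemma~\ref{L:smooth}, applied to $\bar u_v=\bar P_{s_0+r-v}f$ with $|f|\le1$, gives $\|\bar P_{s_0}p_r-\bar p_{r+s_0}\|_{\ell^1}\lesssim(s/s_0)^2S_s$. Also $\|\bar p_{r+s_0}-\bar p_r\|_{\ell^1}\lesssim s_0/s$. Together with \eqref{eq:mono}, these bounds yield
\[
\delta_s\lesssim s^{-2\eta}\Big(1+\big(\cH_s\,\cM(\cR^C)\big)^{1/2}\Big)+\cM\big(\cR^C\mathbf 1_{\{\cT^*>s_0\}}\big)+s^{8\eta}S_s+[S_s]_s .
\]
The first term is $O(s^{-3\eta/2})$ in every $L^n$. Take $k<k'<\kappa$ and $p=2k'+1$. By \eqref{eq:Tstar} and \eqref{eq:SZ}, the other terms are $O(s^{8\eta-k'/p})$ in $L^p$. Hence $\PP[\delta_s>s^{-\eta}]\lesssim s^{9p\eta-k'}$, and we choose $\eta$ small.
\end{proof}

\subsection{Quenched estimates: Proof of Theorem~\ref{T:TV}(ii) and (iii)}
\step1 \emph{The recursion.} Put $Q_s=\|D_s\nu_s\|_{\ell^1}$. By \eqref{eq:double} and \eqref{eq:lin},
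\begin{equation}\label{eq:rec}
\delta_{2s}\le C\big(S_s+[S_s]_s\big)+Q_s .
\end{equation}
We claim that $\|Q_s\|_p\le\|\delta_s\|_{2p}^2$. Indeed, $Q_s\le\sum_z|\nu_s(z)|\,\delta_s(z)$, where $\delta_s(z)=\delta_s(\tau_z\om)$. By Jensen's and Young's inequalities,
\[
Q_s^p\le\sum_z|\nu_s(z)|\,\delta_s(0)^{p-1}\delta_s(z)^p\le\sum_z|\nu_s(z)|\Big(\tfrac{p-1}{2p-1}\,\delta_s(0)^{2p-1}+\tfrac p{2p-1}\,\delta_s(z)^{2p-1}\Big).
\]
The kernel of $D_s$ is symmetric, so $\nu_s(z)(\om)=\nu_s(-z)(\tau_z\om)$. By stationarity, $\E\sum_z|\nu_s(z)|\delta_s(z)^{2p-1}=\E\delta_s^{2p}$, and the claim follows.

By Lemma~\ref{L:crude}, $\|\delta_s\|_{2p}^2\le s^{-\eta}\|\delta_s\|_p+Cs^{-k/p}$. With \eqref{eq:SZ}, the recursion \eqref{eq:rec} becomes
\[
\|\delta_{2s}\|_p\le s^{-\eta}\|\delta_s\|_p+C\big(s^{-1/2+\e}+s^{-k/p}\big).
\]
Iterating, we obtain for all $p\ge1$, $k<\kappa$ and $\e>0$,
\begin{equation}\label{eq:near}
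\|\delta_s\|_p\lesssim s^{-1/2+\e}+s^{-k/p},\qquad\|Q_s\|_p\lesssim s^{-1+\e}+s^{-k/p}.
\end{equation}

\step2 \emph{The entropy increments are bounded.} Choose $C_0$ with $2|\bar p_r|\le C_0r^{-d/2}$. On the set $\{p_r>C_0r^{-d/2}\}$ we have $p_r\le2|\nu_r|$, so this set has $p_r$-measure at most $2\delta_r$. Hence $\cH_r\ge\frac d2\log r-C-C\delta_r\log r$ for $r\ge2$. By \eqref{eq:ent},
\[
\cH_{2r}-\cH_r\lesssim\cM1+\delta_r\log r .
\]
Split the integral defining $\cJ_s$ dyadically, and use $\int_r^{2r}\cI_v^{1/2}dv\le(r(\cH_{2r}-\cH_r))^{1/2}$. This gives
\[
\sup_{s\ge2}\cJ_s^2\lesssim\cM1+\sum_{r\ge2\text{ dyadic}}\delta_r\log r .
\]
By \eqref{eq:near} and $\kappa>0$, the right-hand side has all moments. Consequently $\|\cY_s\|_n\lesssim\Lambda(s)$ for all $n$. If $d\ge3$, then $\cY=\sup_s\cY_s$ has all moments.

\step3 \emph{Conclusion.} Part (ii) follows from \eqref{eq:rec}, \eqref{eq:SZ}, \eqref{eq:near} and Step~2. For (iii), let $s$ be dyadic. By \eqref{eq:mono} and \eqref{eq:rec},
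\[
\sup_{2s\le t\le4s}\sqrt t\,\delta_t\lesssim\cY_s+[\cY_s]_s+\sqrt s\,\big(\cZ_s+[\cZ_s]_s+Q_s\big).
\]
If $p<2\kappa$, the last term is summable in $L^p$ over dyadic $s$, by \eqref{eq:SZ} and \eqref{eq:near}. If $d\ge3$, then $\sup_s[\cY]_s$ is dominated by the maximal function of $\cY$ over the boxes $B(r)$. This has all moments by Wiener's maximal ergodic theorem. If $d=2$ and $n>1/\e$, then $\sum_s(\log s)^{-n(1/2+\e)}\|\cY_s+[\cY_s]_s\|_n^n<\infty$. This proves (iii). \qed

\subsection{Annealed estimate: Proof of Theorem~\ref{T:TV}(i)}
Fix $0<\beta<\min\{1,\kappa\}$. Bounding the kernels of $D_s$ and $\nu_s$ by the sums of absolute values, Lemma~\ref{L:max} and \eqref{eq:pbar} give $\E\|m_s^nD_s\nu_s\|_{\ell^1}\lesssim1$ for every $n$. Interpolating with \eqref{eq:near} for $p=1$, we get
\begin{equation}\label{eq:Qw}
\E\|m_s^4D_s\nu_s\|_{\ell^1}\lesssim s^{-\beta}.
\end{equation}
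Let $\bar\nu_s=\E\nu_s$ and $R_s=\E[D_s\nu_s]$. The function $\bar\nu_s$ has sum zero, and it is even by symmetry and stationarity. The operator $\E D_s$ is convolution with $\bar\nu_s$. So \eqref{eq:double} gives
\[
\bar\nu_{2s}=2\bar P_s\bar\nu_s+R_s .
\]

Let $\Theta_s=\sum_y\bar\nu_s(y)\,y\otimes y$. Taking second moments in the last identity and using \eqref{eq:Qw}, we find $|\Theta_{2s}-2\Theta_s|\lesssim s^{1-\beta}$. By \eqref{eq:near} and Lemma~\ref{L:max}, $\Theta_s/s\to0$. Telescoping $\Theta_s/s$ along the times $2^js$ therefore gives $|\Theta_s|\lesssim s^{1-\beta}$. Put
\[
\tilde\nu_s=\bar\nu_s+\tfrac12\nabla^*\Theta_s\nabla\bar p_s,\qquad
\tilde R_s=\tilde\nu_{2s}-2\bar P_s\tilde\nu_s=R_s+\tfrac12\nabla^*(\Theta_{2s}-2\Theta_s)\nabla\bar p_{2s}.
\]
Both functions are even, with vanishing sum and vanishing second moments. So they are orthogonal to all polynomials of degree at most three. Moreover, $\|\tilde\nu_s-\bar\nu_s\|_{\ell^1}+\|m_s^4\tilde R_s\|_{\ell^1}\lesssim s^{-\beta}$.

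For any $f$ orthogonal to these polynomials, the discrete Taylor formula and \eqref{eq:pbar} give $\|\bar P_tf\|_{\ell^1}\lesssim t^{-2}\sum_y|y|^4|f(y)|$. Let $t\ge4$ and $s_j=2^{-j}t$, and choose $J$ with $s_J\in[2,4)$. Then
\[
\tilde\nu_t=\sum_{j=1}^J2^{j-1}\bar P_{t-2s_j}\tilde R_{s_j}+2^J\bar P_{t-s_J}\tilde\nu_{s_J}.
\]
The term $j=1$ is $O(t^{-\beta})$ in $\ell^1$, and in all other terms the time index is at least $t/2$. Therefore
\[
\|\tilde\nu_t\|_{\ell^1}\lesssim t^{-\beta}+\sum_{j=2}^J2^jt^{-2}s_j^{2-\beta}+t^{-1}\lesssim t^{-\beta}.\qquad\qed
\]

\section{Berry--Esseen theorem and its optimality}\label{S:BE}

\subsection{Proof of Theorem~\ref{T:BE}}
Let $\mathbb H$ be a half-space. Replacing $\mathsf g_t(z)$ by its value at the nearest lattice point changes it by $O(t^{-1/2})$ in $L^1(\mathbb R^d)$. The unit cubes that meet $\partial\mathbb H$ have Gaussian measure $O(t^{-1/2})$. So $|\sum_{\mathbb H\cap\Z^d}\mathsf g_t-\int_{\mathbb H}\mathsf g_t|\lesssim t^{-1/2}$, uniformly in $\mathbb H$. It follows that
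\[
\Delta_t\le\TV_t+Ct^{-1/2},\qquad\bar\Delta_t\le\overline\TV_t+Ct^{-1/2}.
\]
By Proposition~\ref{P:ex}, each of the hypotheses (a) and (b) implies Assumption~\ref{A:perc} and $\kappa>\frac12$. Now apply Theorem~\ref{T:TV} with $p=1$ and $\beta=k=\frac12$. \qed

\subsection{Proof of Theorem~\ref{T:opt}}
(i) The distribution function of $e_1\cdot X_t$ is constant on $[0,1)$. The Gaussian one increases on this interval by at least $ct^{-1/2}$.

(ii) Let $u>1/\lambda$ and suppose that $\cT(0)>u$. Let $\mathcal C_u$ be the cluster of $0$ formed by the edges with $\om\ge1/u$. All its sites have $\cT>u$. So it lies in a single hole, and hence in $B(\cR(0))$. The walk leaves $\mathcal C_u$ at rate at most $2d/u$, so it stays there up to time $u$ with probability at least $e^{-2d}$. Comparing with the Gaussian measure of $[-u^\e,u^\e]$, we get
\[
e^{-2d}\,\PP[\cT(0)>u,\ \cR(0)\le u^\e]\le2\bar\Delta_u+Cu^{\e-1/2}.
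\]
With (i) and Lemma~\ref{L:R}, this proves the first assertion. On the same event, $\Delta_u\ge c$ for large $u$ and $\e<\frac12$. Thus $\PP[\cT(0)>u]\le\PP[\sup_t\sqrt t\,\Delta_t\ge c\sqrt u\,]+O(u^{-n})$, which proves the second.

(iii) Let $\phi=\phi_1$ and $\psi^t=K\phi(0)-\bar P_tK\phi(0)=-\la\Upsilon_t,\Xi_1\ra$.

\step1 \emph{We show that $\E|\psi^t|\gtrsim\Lambda(t)$.} Let $F$ be as in Step~1 of the proof of Lemma~\ref{L:plane}, with $g=\Upsilon_t$ and $l=1$. Then $\|\psi^t+F-\E F\|_2\lesssim1$. By Bessel's inequality,
\[
\var(F)\ge c\sum_e\operatorname{cov}(F,\om(e))^2,\qquad 2\operatorname{cov}(F,\om(e))=\E[\partial_eF\,\partial_e\om(e)] .
\]
For $e=\{x,x+e_1\}$ define, with the unregularized correctors,
\[
\mathsf m_i=\E\big[(\partial_e\om(e))^2\,\Psi_1^e(e)\Psi_i(e)\big].
\]
We insert \eqref{eq:comm} and use the convergence from Section~\ref{S:limit}. Only the scales $r\ge|x|$ contribute to the main term. So $2\operatorname{cov}(F,\om(e))$ equals $\mathsf m\cdot\Upsilon_t(x)$ up to two errors. The first is bounded in $\ell^2$. The second is $o(|x|^{-1})m_t(x)^{-1}$ as $|x|\to\infty$, uniformly in $t$. Their squared $\ell^2$-norms are $o(\log t)$. If $\mathsf m\ne0$, then Plancherel's identity gives
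\[
\sum_x|\mathsf m\cdot\Upsilon_t(x)|^2\gtrsim\int_{t^{-1/2}\le|\vartheta|\le c}|\vartheta|^{-2}\,d\vartheta\gtrsim\log t .
\]

To see that $\mathsf m_1>0$, test the equation for $\partial_e\phi_T$ with the Green function. This gives $(1+\mathsf r\,\partial_eb(e))\Psi_T^e(e)=\Psi_T(e)$, where $\mathsf r=\la\nabla^*\mathbf 1_e,(T^{-1}+\nabla^*b\nabla)^{-1}\nabla^*\mathbf 1_e\ra\in(0,1/b(e)]$. Hence $\Psi_T^e(e)\Psi_T(e)\ge\min\{1,b(e)/b^e(e)\}\Psi_T(e)^2$. In the limit,
\[
\mathsf m_1\ge\E\big[(\partial_e\om(e))^2\min\{1,\om(e)/\om^e(e)\}\Psi_1(e)^2\big]>0,
\]
because $\E\Psi_1(e)=1$ and $\om^e(e)$ is non-constant and independent of $\om$. Thus $\|\psi^t\|_2\gtrsim\Lambda(t)$. Since $\|\psi^t\|_4\lesssim\Lambda(t)$, H\"older's inequality gives the claim.

\step2 By the martingale property,
\[
E_0^\om[e_1\cdot X_t]=\phi(0)-\bar P_t\phi(0)-\la\nu_t,\phi-\phi(0)\ra .
\]
By \eqref{eq:growth}, Lemma~\ref{L:max} and H\"older's inequality, the last term is $O(t^{1/4}(\E\delta_t)^{3/4})=O(1)$ in $L^1$. By \eqref{eq:K}, the first two terms add up to $\psi^t+O(1)$ in $L^1$. So $\E|E_0^\om[e_1\cdot X_t]|\gtrsim\Lambda(t)$ for large $t$.

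On the other hand, $E_0^\om[e_1\cdot X_t]=\sum_y\nu_t(y)y_1$. The partial sums $\sum_{y_1\le j}\nu_t(y)$ are bounded by $\Delta_t+Ct^{-1/2}$. Truncate $y_1$ at $\pm a\sqrt t$, where $a\ge1$, and sum by parts. This gives
\[
\big|E_0^\om[e_1\cdot X_t]\big|\lesssim a\big(\sqrt t\,\Delta_t+1\big)+a^{-1}\sqrt t\,\|m_t^2\nu_t\|_{\ell^1}.
\]
By \eqref{eq:double}, \eqref{eq:lin}, \eqref{eq:Qw} and $\kappa>\frac12$, we have $\sqrt t\,\E\|m_t^2\nu_t\|_{\ell^1}\lesssim\Lambda(t)$. Take expectations and fix $a$ large. Then $\sqrt t\,\E\Delta_t\gtrsim\Lambda(t)$ for large $t$. \qed

\section{Examples: Proof of Proposition~\ref{P:ex}}\label{S:ex}

\step1 \emph{Assumption~\ref{A:perc} under {\rm(IID)}.} Sites of equal parity share no edge, so they are $\lambda$-weak independently. A self-avoiding $*$-path with $r$ sites contains at least $r/2$ sites of equal parity. The probability in Assumption~\ref{A:perc} is therefore at most $3^{dr}(2d\,\PP[\om(e)<\lambda])^{r/2}$. This decays exponentially if $\lambda$ is small.

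\step2 \emph{Assumption~\ref{A:perc} under hypothesis {\rm(a)}.} Put
\[
\eta(x)=\min\Big\{1,\Big(\lambda^{-1}\min_{e\ni x}\om(e)-1\Big)_+\Big\},\qquad\mathsf d_R(z)=\min_\pi\Big(\sum_{x\in\pi}\eta(x)^2\Big)^{1/2},
\]
where $\pi$ runs over the self-avoiding $*$-paths from $B(z,R)$ to the complement of $B(z,2R)$. The function $\mathsf d_R$ is local, and it is Lipschitz in $\om\in\ell^2$ with constant $\sqrt2/\lambda$. By \eqref{eq:conc},
\begin{equation}\label{eq:fpp}
\|\mathsf d_R-\E\mathsf d_R\|_n\le C_n/\lambda,
\end{equation}
uniformly in $R$ and $\lambda$.

A path from $B(170R)$ to the complement of $B(340R)$ visits sites $x_j$ with $|x_j|=(170+10j)R$ for $j=1,\dots,16$. Choose $z_j\in R\Z^d$ with $|z_j-x_j|\le R$. The boxes $B(z_j,2R+1)$ are disjoint, and the path crosses the annulus around each $z_j$. So $\mathsf d_{170R}(0)\ge4\min_z\mathsf d_R(z)$, where $z$ ranges over a bounded number of points. By \eqref{eq:fpp},
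\[
\E\mathsf d_{170R}\ge4\big(\E\mathsf d_R-C'/\lambda\big),
\]
with $C'$ independent of $R$ and $\lambda$. In particular, $\E\mathsf d_{170R}\ge2\E\mathsf d_R$ as soon as $\E\mathsf d_R\ge2C'/\lambda$.

Let $R_0=\lceil32C'^2\lambda^{-2}\rceil$. The moment condition gives $\PP[\om(e)<2\lambda]=o(\lambda^{2(d-1)})$ as $\lambda\downarrow0$. So the expected number of $2\lambda$-weak sites in $B(2R_0+1)$ is $o(R_0)$. Fix $\lambda$ so small that, with probability at least $\frac12$, there are at most $R_0/2$ of them. Every crossing path has at least $R_0$ sites, and so $\E\mathsf d_{R_0}\ge\frac12\sqrt{R_0/2}\ge2C'/\lambda$.

By induction, $\E\mathsf d_R\ge2^{j+1}C'/\lambda$ for $R=170^jR_0$. Then \eqref{eq:fpp} gives $\PP[\mathsf d_R=0]\lesssim2^{-jn}$ for every $n$. A $*$-path of $\lambda$-weak sites from $0$ to the complement of $B(2R)$ forces $\mathsf d_R(0)=0$. This proves Assumption~\ref{A:perc}.

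\step3 \emph{The trap exponent.} Let $u$ be large and suppose that $\cT(0)>u$ and $\cR(0)\le u^\e$. Then the cluster $\mathcal C_u$ from the proof of Theorem~\ref{T:opt}(ii) lies in $B(u^\e)$. At least $2d$ edges leave it, and all of them have conductance less than $1/u$. A union bound over one such edge, together with Lemma~\ref{L:R}, gives $\kappa\ge\gamma_*$. This completes (a).

Under (IID) we take a union bound over $2d$ such edges. Conversely, $\cT(0)>u$ if all $2d$ edges at $0$ have conductance less than $1/u$. Hence, for all $\e>0$ and $n$,
\[
\PP[\om(e)<1/u]^{2d}\le\PP[\cT(0)>u]\lesssim u^{C\e}\,\PP[\om(e)<1/u]^{2d}+u^{-n}.
\]
This shows that $\kappa=2d\gamma_*$, and completes (b). \qed

\smallskip
Hypothesis (a) covers, for instance, the conductances built from the gradients of a Ginzburg--Landau interface in \cite[Section~7]{AN}, whenever they have a negative moment of order $2(d-1)$.

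\end{document}
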